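\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\title{Four-point distortion theorems involving all critical values of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that Dubinin's four-point distortion inequality holds, for arbitrary points of the plane, when only an explicit weighted mean of the moduli of the critical values is bounded by one. This is the weakest convex condition of its kind, and all cases of equality are found. We also determine the exact bound for the cross ratio when the modulus of every critical value is prescribed, and give a version for rational functions. The corollaries include sharp lower bounds for means of the moduli of critical values.
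\end{abstract}

\section{Introduction}
Many sharp inequalities for polynomials are governed by their critical values, that is, by their values at the zeros of the derivative (see the survey \cite{Survey}). Let
$$
P(z)=c_0+c_1z+\cdots+c_nz^n,\qquad c_n\ne0,\quad n\ge2,
$$
and let $M_1\ge\cdots\ge M_{n-1}$ be the moduli of its critical values, counted with multiplicity. Under the condition $M_1\le1$, Eremenko and Lempert \cite{EL} found the exact bound for $|P'|$ on the set $\{|P|\le1\}$. Under the same condition, Dubinin \cite{Four} estimated the cross ratio of four collinear points in terms of the values of $|P|$ at these points. He later obtained sharp one-point and two-point bounds for $|P'|$ \cite{Sib,SEMR}. Related theorems for rational functions, multivalent functions and Blaschke products appear in \cite{Rat,Zone,Bl}; the underlying symmetrization is developed in \cite{Sym}. In these results the critical values enter only through a common bound, or through an annulus free of them. Accordingly, the extremal functions come from the Chebyshev polynomial $T_n(z)=2^{n-1}z^n+\cdots$ or from a Zolotarev fraction.

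In this note each critical value is taken into account separately. Put
$$
\theta_k=\frac{k\pi}{n},\qquad \xi_k=\cos\theta_k,\qquad \gamma=\cos\frac{\pi}{2n},
$$
so that $\xi_1,\ldots,\xi_{n-1}$ are the critical points of $T_n$ and $\gamma$ is its largest zero. Define
$$
\mu(P)=\sum_{k=1}^{n-1}w_kM_k,\qquad w_k=\frac{1}{n(n-1)}\,\frac{1-\xi_k^2}{(\gamma-\xi_k)^2}.
$$
The weights $w_k$ are positive, decrease with $k$ and add up to one. Thus $\mu(P)<M_1$ unless all the $M_k$ are equal.

In Section~2 we show that the theorem of \cite{Four} holds for arbitrary points under the condition $\mu(P)\le1$, and that this condition is optimal among convex ones (Theorem~\ref{th:mean}). Theorem~\ref{th:exact} solves the four-point problem for any given $M_1,\ldots,M_{n-1}$, and Theorem~\ref{th:rat} deals with rational functions. Section~3 strengthens several inequalities from \cite{EL,Four,Sib}. For example, Corollary~\ref{cr:crit} shows that the sharp lower bound for $M_1$ found in \cite{Four} is already a lower bound for $\mu(P)$.

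Our proofs move the zeros of $P$ to the real axis. This idea is classical: P\'olya \cite{Polya} used orthogonal projection, and Eremenko and Lempert \cite{EL} used circular projection. We use a projection that preserves $|P|$ at two points, and we follow all the critical values under it. The parametrization of real polynomials by their successive extrema goes back to Davis \cite{Davis}; see \cite{EY} for this and for the related maps onto slit domains. We prove the version that we need.

\section{The main results}
We use the notation of \cite{Four} for the cross ratio, in which
$$
(z_3,z_1,z_2,z_4)=\frac{(z_2-z_3)(z_4-z_1)}{(z_2-z_1)(z_4-z_3)}.
$$
Define $x_P(z)\ge\gamma$ by $T_n(x_P(z))=|P(z)|$. Then
$$
\lim_{z\to\infty}\frac{x_P(z)}{|z|}=\lambda:=\big(2^{1-n}|c_n|\big)^{1/n}.
$$
Theorem~1 of \cite{Four} states that if $M_1\le1$ and the points $z_1,z_2,z_3,z_4$ follow one another on a straight line, then
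\begin{equation}\label{eq:old}
-(z_3,z_1,z_2,z_4)\le|(x_P(z_3),-x_P(z_1),-x_P(z_2),x_P(z_4))|.
\end{equation}
The right-hand side is $+\infty$ when its denominator vanishes.

\begin{theorem}\label{th:mean}
{\rm(a)} Suppose $\mu(P)\le1$. Then for all $a,b\in\C$
\begin{equation}\label{eq:two}
|x_P(a)-x_P(b)|\le\lambda|a-b|\le x_P(a)+x_P(b),
\end{equation}
and for any four distinct points $z_k\in\C$
\begin{equation}\label{eq:main}
|(z_3,z_1,z_2,z_4)|\le|(x_P(z_3),-x_P(z_1),-x_P(z_2),x_P(z_4))|.
\end{equation}
Equality holds in \eqref{eq:main} if and only if $P=\varepsilon T_n\circ\varphi$, where $|\varepsilon|=1$ and $\varphi$ is a complex affine map sending $z_1,z_2$ into $(-\infty,-\gamma]$ and $z_3,z_4$ into $[\gamma,+\infty)$.

{\rm(b)} Let $K\subset[0,\infty)^{n-1}$ be a convex set containing $(1,\ldots,1)$. Suppose that \eqref{eq:old} holds at all real points $z_1<z_2<z_3<z_4$ for every polynomial of degree $n$ whose numbers $M_k$, in some order, form a vector of $K$. Then all these polynomials satisfy $\mu(P)\le1$.
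\end{theorem}

The condition $\mu(P)\le1$ is itself convex, because $\mu(P)$ is the maximum of $\sum w_km_k$ over all arrangements $m=(m_1,\ldots,m_{n-1})$ of the numbers $M_k$.

For $m\in[0,\infty)^{n-1}$, let $Q_m$ be a polynomial of degree $n$ with real zeros and positive leading coefficient whose critical values, read from right to left, are $(-1)^km_k$. It exists and is unique up to an increasing affine change of variable (Lemma~\ref{lm:real} with $h=(1,m,1)$). For $r\ge0$, let $x_m^-(r)$ and $x_m^+(r)$ be the smallest and the largest real solutions of $|Q_m(x)|=r$.

\begin{theorem}\label{th:exact}
Let $P$ be any polynomial of degree $n$, let $z_1,\ldots,z_4\in\C$ be distinct, and put $r_k=|P(z_k)|$. If $r_1\ne r_2$ and $r_3\ne r_4$, then
\begin{equation}\label{eq:exact}
|(z_3,z_1,z_2,z_4)|\le\max_m\big|\big(x_m^+(r_3),x_m^-(r_1),x_m^-(r_2),x_m^+(r_4)\big)\big|,
\end{equation}
where $m$ runs over the arrangements of $M_1,\ldots,M_{n-1}$. The bound is attained for every such choice of the $r_k$ and every choice of the $M_k$ with $M_1>0$.
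\end{theorem}

The proofs require three lemmas. For a segment $I=[p,q]$, let $\HH(I)$ be the set of polynomials
$$
R(x)=C(R)\prod_{j=1}^n(x-\alpha_j),\qquad C(R)>0,\quad q\ge\alpha_1\ge\cdots\ge\alpha_n\ge p.
$$
Put $\alpha_0=q$, $\alpha_{n+1}=p$, and let $h(R)$ be the vector with coordinates
$$
h_k(R)=\max\{|R(x)|:\alpha_{k+1}\le x\le\alpha_k\},\qquad k=0,\ldots,n.
$$
Thus $h_0=R(q)$, $h_n=|R(p)|$, and the numbers $(-1)^kh_k$, $0<k<n$, are the critical values of $R$. Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{lm:real}
{\rm(i)} For each nonzero $h\in[0,\infty)^{n+1}$ there is exactly one $R_h\in\HH(I)$ with $h(R_h)=h$.

{\rm(ii)} If $R,\tilde R\in\HH(I)$ and $h(R)\le h(\tilde R)$, then $|R|\le|\tilde R|$ on $\mathbb{R}\setminus(p,q)$ and
$$
C(\tilde R)-C(R)\ge(q-p)^{-n}\sum_{k=0}^n\big(h_k(\tilde R)-h_k(R)\big).
$$

{\rm(iii)} Let $h$ be as in {\rm(i)}, let $q=t_0>\cdots>t_n=p$, and let $L$ be the polynomial of degree at most $n$ with $L(t_k)=(-1)^kh_k$. Then $L\in\HH(I)$ and $h(L)\ge h$. If $h(L)=h$, then $L'(t_k)=0$ for $0<k<n$.
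\end{lemma}
\textbf{Proof.} The map $R\mapsto h(R)$ from $\HH(I)$ to $[0,\infty)^{n+1}\setminus\{0\}$ is continuous. It is proper, because $\max_kh_k(R)=\max_I|R|$ lies between two fixed positive multiples of $C(R)$. The preimage of the open orthant is the set $\HH^\circ$ of those $R$ whose zeros are simple and interior to $I$. This set is connected, dense in $\HH(I)$, and open in the space of real polynomials of degree at most $n$.

For $R\in\HH^\circ$ put $s_0=q$, $s_n=p$, and let $s_1>\cdots>s_{n-1}$ be the critical points. Since $h_k(R)=(-1)^kR(s_k)$, the differential of our map is $V\mapsto((-1)^kV(s_k))_{k=0}^n$, which is invertible. A proper local diffeomorphism is a covering, so $\HH^\circ$ is mapped diffeomorphically onto the open orthant. Properness now gives existence in (i) for all $h$.

By Lagrange's formula, on the open orthant
$$
\frac{\partial R_h(x)}{\partial h_k}=\prod_{j\ne k}\frac{x-s_j}{|s_k-s_j|}.
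$$
This polynomial has the sign of $R_h$ outside $I$, and its leading coefficient is at least $(q-p)^{-n}$. Integration along a segment proves (ii) in $\HH^\circ$. For general $R,\tilde R$, fix $t>1$. If $\tilde S\in\HH^\circ$ is close to $t\tilde R$, then $h_k(R)<h_k(\tilde S)$ for all $k$. Hence (ii) applies to the pair $S,\tilde S$ for every $S\in\HH^\circ$ close enough to $R$. Letting $S\to R$, then $\tilde S\to t\tilde R$, then $t\to1$, we get (ii). Uniqueness in (i) follows from (ii).

In (iii), Lagrange's formula shows that the coefficient of $x^n$ in $L$ is positive. If all $h_k>0$, the zeros of $L$ are real and satisfy $\alpha_{k+1}\le t_k\le\alpha_k$. By continuity this is true for all $h$. So $h_k(L)\ge|L(t_k)|$, and for $0<k<n$ equality makes $t_k$ a critical point. $\square$

\begin{lemma}\label{lm:proj}
For any complex polynomial $P$ of degree $n$ and any segment $I=[p,q]$ there is an arrangement $m$ of $M_1,\ldots,M_{n-1}$ with the following property. For $h=(|P(q)|,m,|P(p)|)$ and all $z\in\C$,
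\begin{equation}\label{eq:major}
|P(z)|\le R_h(q+|z-q|),\qquad |P(z)|\le|R_h(p-|z-p|)|.
\end{equation}
Moreover, $|c_n|\le C(R_h)$, and equality implies $P=\varepsilon R_h$ with $|\varepsilon|=1$.
\end{lemma}
\textbf{Proof.} We may take $I=[0,1]$. Put $\sigma(z)=|z|+|1-z|\ge1$ and $z^*=|z|/\sigma(z)\in I$. Let $a_1,\ldots,a_n$ be the zeros of $P$, and define $P^*\in\HH(I)$ by
$$
P^*(x)=|c_n|\prod_{j=1}^n\sigma(a_j)(x-a_j^*)=|c_n|\prod_{j=1}^n\big(x|1-a_j|-(1-x)|a_j|\big).
$$
Then $|P^*|=|P|$ at $0$ and at $1$. At $x=1+|z-1|$ the $j$th factor equals $|1-a_j|+\sigma(a_j)|z-1|$, and at $x=-|z|$ its modulus is $|a_j|+\sigma(a_j)|z|$. Both numbers are at least $|z-a_j|$. Thus \eqref{eq:major} holds with $P^*$ in place of $R_h$.

On the other hand, the identity $z(1-a)-(1-z)a=z-a$ gives
$$
\big||z||1-a|-|1-z||a|\big|\le|z-a|\le\sigma(z)|z-a|,
$$
whence
\begin{equation}\label{eq:minor}
|P^*(z^*)|\le|P(z)|,\qquad z\in\C.
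\end{equation}

Fix $\rho>0$. By the maximum principle the components of $\{|P|<\rho\}$ are simply connected. By the Riemann--Hurwitz formula, a component containing $d$ zeros contains $d-1$ critical points. So there are exactly $1+\#\{k:M_k\ge\rho\}$ components. By \eqref{eq:minor}, the continuous map $z\mapsto z^*$ sends each of them into a single component of $\{x\in I:|P^*(x)|<\rho\}$. The points $a_j^*$ occupy exactly $1+\#\{0<k<n:h_k(P^*)\ge\rho\}$ components of the latter set. Therefore
$$
\#\{0<k<n:h_k(P^*)\ge\rho\}\le\#\{k:M_k\ge\rho\}.
$$
As $\rho$ is arbitrary, the $k$th largest of $h_1(P^*),\ldots,h_{n-1}(P^*)$ does not exceed $M_k$. Hence $h(P^*)\le h$ for a suitable arrangement $m$.

Lemma~\ref{lm:real}(ii) now gives \eqref{eq:major} and
$$
|c_n|\le|c_n|\prod_j\sigma(a_j)=C(P^*)\le C(R_h).
$$
Equality in the first inequality forces all $a_j\in I$, so that $P=\varepsilon P^*$. Equality in the second forces $P^*=R_h$. $\square$

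\begin{lemma}\label{lm:weights}
The sum of the weights $w_k$ is one. Let $s\ge\gamma$ and $u_k=u_k(s)=(1-\xi_k^2)/(s-\xi_k)^2$. Then every arrangement $m$ of $M_1,\ldots,M_{n-1}$ satisfies
$$
\sum_{k=1}^{n-1}u_km_k\le\mu(P)\sum_{k=1}^{n-1}u_k.
$$
\end{lemma}
\textbf{Proof.} The equation $(1-x^2)T_n''-xT_n'+n^2T_n=0$ and its derivative at $x=\gamma$ give
$$
\sum_k\frac1{\gamma-\xi_k}=\frac{\gamma}{1-\gamma^2},\qquad
\sum_k\frac1{(\gamma-\xi_k)^2}=\frac{n^2-1}{1-\gamma^2}-\frac{2\gamma^2}{(1-\gamma^2)^2}.
$$
Since $1-\xi^2=1-\gamma^2+2\gamma(\gamma-\xi)-(\gamma-\xi)^2$, we obtain $\sum u_k(\gamma)=n^2-n$. This is the first assertion.

For a positive vector $v=(v_1,\ldots,v_{n-1})$ put $S_r(v)=\sum_{k\le r}v_k/\sum_kv_k$. Let $u^\downarrow$ be the decreasing rearrangement of $u$. By the rearrangement inequality and summation by parts, it suffices to prove that
\begin{equation}\label{eq:S}
S_r(u^\downarrow)\le S_r(w),\qquad r=1,\ldots,n-1.
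\end{equation}
We use the elementary fact that $S_r(v)\le S_r(v')$ whenever $v_k/v_k'$ is nondecreasing in $k$. The ratio $u_k/w_k$ is proportional to $((\gamma-\xi_k)/(s-\xi_k))^2$, which is nondecreasing. Hence
\begin{equation}\label{eq:Su}
S_r(u(s))\le S_r(w)\qquad\text{for all } s\ge\gamma.
\end{equation}
Next, $u_k=g(\theta_k)^2$, where $g(\theta)=\sin\theta/(s-\cos\theta)$. On $[\theta_1,\pi]$ the derivative $g'$ has the sign of the decreasing function $s\cos\theta-1$. So if $n=2$ or $u_1\ge u_2$, then $u^\downarrow=u$, and \eqref{eq:S} is proved.

Suppose that $u_1<u_2$. This means that $s(2\xi_1-1)>1$. Then $\xi_1>1/2$ and $\delta:=s^2-1>4\xi_1(1-\xi_1)/(2\xi_1-1)^2$, so that
\begin{equation}\label{eq:delta}
1+\frac{\sin^2\theta_1}{\delta}<1+\frac{(1+\xi_1)(2\xi_1-1)^2}{4\xi_1}\le\xi_1+\frac12\le\frac{(1+\xi_1)^2}{2}.
\end{equation}
The maximum of $g$ is $\delta^{-1/2}$. For $0<t\le\delta^{-1/2}$, the inequality $g(\theta)\ge t$ reads $\sin\theta+t\cos\theta\ge ts$. It defines a closed subinterval of $(0,\pi)$ whose length $l$ satisfies $\cos(l/2)=ts/\sqrt{1+t^2}$, that is,
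$$
t^2=G(l):=\frac{\cos^2(l/2)}{\delta+\sin^2(l/2)}.
$$
If $l=\theta_k$, this interval contains at least $k$ of the points $\theta_j$, and its interior contains at most $k$ of them. Consequently
$$
G(\theta_k)\le u_k^\downarrow\le G(\theta_{k-1}),\qquad k=1,\ldots,n-1.
$$
Put $v_1=G(0)+G(\theta_1)$ and $v_k=G(\theta_k)$ for $k\ge2$. Then $\sum_{k\le r}u_k^\downarrow\le\sum_{k\le r}v_k$ and $\sum_{k>r}u_k^\downarrow\ge\sum_{k>r}v_k$. Thus $S_r(u^\downarrow)\le S_r(v)$.

Finally, compare $v_k$ with $u_k(1)=\cot^2(\theta_k/2)$. For $k\ge2$ the ratio
$$
\frac{v_k}{u_k(1)}=\frac{\sin^2(\theta_k/2)}{\delta+\sin^2(\theta_k/2)}
$$
increases with $k$, and by \eqref{eq:delta}
$$
\frac{v_1}{u_1(1)}\le\frac{2G(0)}{u_1(1)}=\frac{2\sin^2\theta_1}{\delta(1+\xi_1)^2}\le\frac{\sin^2\theta_1}{\delta+\sin^2\theta_1}=\frac{v_2}{u_2(1)}.
$$
Hence $S_r(v)\le S_r(u(1))$, and \eqref{eq:S} follows from \eqref{eq:Su} with $s=1$. $\square$

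\medskip
\textbf{Proof of Theorem~\ref{th:mean}:} (a) Fix $a\ne b$ and put $p=-x_P(a)$, $q=x_P(b)$. Let $\varphi$ be the complex affine map with $\varphi(a)=p$, $\varphi(b)=q$, and put
$$
\kappa=|\varphi'|=\frac{x_P(a)+x_P(b)}{|a-b|}.
$$
Lemma~\ref{lm:proj}, applied to $P\circ\varphi^{-1}$ and $[p,q]$, supplies vectors $m$ and $h$. Let $L$ be the polynomial of Lemma~\ref{lm:real}(iii) with the nodes $q,\xi_1,\ldots,\xi_{n-1},p$. By \eqref{eq:major} and Lemma~\ref{lm:real},
\begin{equation}\label{eq:chain}
|P(z)|\le R_h(y)\le L(y),\qquad y=q+\kappa|z-b|.
\end{equation}

We claim that $L(y)\le T_n(y)$ for $y\ge q$. The difference $L-T_n$ vanishes at $p$ and $q$ and equals $(-1)^k(m_k-1)$ at $\xi_k$. Since $(1-\xi_k^2)T_n''(\xi_k)=(-1)^{k+1}n^2$, Lagrange's formula gives, for $y>q$,
$$
L(y)-T_n(y)=\frac{(y-p)(y-q)T_n'(y)}{n^2}\,\Lambda\Big[\frac1{(y-\xi)(q-\xi)(\xi-p)}\Big],
$$
where
$$
\Lambda[F(\xi)]=\sum_{k=1}^{n-1}(m_k-1)(1-\xi_k^2)F(\xi_k).
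$$
By Lemma~\ref{lm:weights} and the symmetry $\xi_{n-k}=-\xi_k$, we have $\Lambda[(s\pm\xi)^{-2}]\le0$ for all $s\ge\gamma$. Integrate in $s$ over $[q,y]$, $[y,\infty)$ and $[-p,\infty)$. This shows that $\Lambda$ is nonpositive on each of the three terms on the right of the identity
$$
\frac{q-p}{(y-\xi)(q-\xi)(\xi-p)}=\frac1{(y-\xi)(q-\xi)}+\frac1{(y-p)(y-\xi)}+\frac1{(y-p)(\xi-p)}.
$$
The claim follows.

Now \eqref{eq:chain} yields
$$
x_P(z)\le x_P(b)+\frac{x_P(a)+x_P(b)}{|a-b|}\,|z-b|,\qquad z\in\C.
$$
Dividing by $|z|$ and letting $z\to\infty$, we get the right inequality in \eqref{eq:two}. Letting $a\to\infty$ instead, we get $x_P(z)-x_P(b)\le\lambda|z-b|$, which gives the left one. With $x_k=x_P(z_k)$ we conclude that
$$
\frac{|z_2-z_3||z_4-z_1|}{|z_2-z_1||z_4-z_3|}\le\frac{(x_2+x_3)(x_4+x_1)}{|x_2-x_1||x_4-x_3|},
$$
and this is \eqref{eq:main}.

Suppose that equality holds in \eqref{eq:main}. Then all four estimates just used are equalities. In particular $\kappa=\lambda$ for $a=z_2$, $b=z_3$, so the leading coefficient of $P\circ\varphi^{-1}$ has modulus $2^{n-1}$. By Lemmas~\ref{lm:real} and~\ref{lm:proj} and the claim,
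$$
2^{n-1}\le C(R_h)\le C(L)\le2^{n-1}.
$$
The same lemmas now give $P\circ\varphi^{-1}=\varepsilon R_h$, $R_h=L$, and $L'(\xi_k)=0$ for $0<k<n$. Thus $L'=T_n'$, and $L=T_n$ because $L(q)=T_n(q)$. We have shown that $P=\varepsilon T_n\circ\varphi$ with $\varphi(z_2)=-x_2$ and $\varphi(z_3)=x_3$.

In the same way $P=\tilde\varepsilon T_n\circ\psi$ with $\psi(z_1)=-x_1$ and $\psi(z_4)=x_4$. The affine map $\psi\circ\varphi^{-1}$ permutes the zeros of $T_n$, so $\psi=\pm\varphi$. The minus sign would give $\lambda|z_1-z_2|=x_1+x_2>|x_1-x_2|$, which is excluded. Hence $\psi=\varphi$, as required. Conversely, under the stated conditions $\varphi$ maps $z_1,z_2,z_3,z_4$ to $-x_1,-x_2,x_3,x_4$, and equality holds.

(b) Suppose that some vector of $K$ has a decreasing rearrangement $(M_k)$ with $\sum w_kM_k>1$. By the inverse function theorem, for small $t$ there is a smooth family of real polynomials $P_t=2^{n-1}z^n+\cdots$ with $P_0=T_n$, $P_t(\gamma)=0$ and critical values $(-1)^k(1+t(M_k-1))$. Indeed, the relevant differential is evaluation of polynomials of degree at most $n-1$ at $\gamma,\xi_1,\ldots,\xi_{n-1}$. It also follows that the derivative of $P_t$ in $t$ at $t=0$ is
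$$
V(x)=\frac{(x-\gamma)T_n'(x)}{n^2}\sum_{k=1}^{n-1}\frac{(M_k-1)(1-\xi_k^2)}{(x-\xi_k)(\gamma-\xi_k)}.
$$
Here $V'(\gamma)=\frac{n-1}{n}T_n'(\gamma)(\sum w_kM_k-1)>0$. So $P_t'(\gamma)>T_n'(\gamma)$ for small $t>0$.

By the convexity of $K$, the polynomial $P_t$ satisfies \eqref{eq:old}. Take $z_3=\gamma$ and $z_4=x>\gamma$, let $z_1\to-\infty$, then divide by $|z_2|$ and let $z_2\to-\infty$. Since $\lambda=1$, the result is $x_{P_t}(x)-\gamma\le x-\gamma$. Thus $|P_t(x)|\le T_n(x)$ for all $x>\gamma$, which contradicts $P_t'(\gamma)>T_n'(\gamma)$. $\square$

\medskip
\textbf{Proof of Theorem~\ref{th:exact}:} Write $\{z_1,z_2\}=\{a,a'\}$ and $\{z_3,z_4\}=\{b,b'\}$, where $|P(a)|<|P(a')|$ and $|P(b)|<|P(b')|$. After an affine change of variable, $a=0$ and $b=1$. Put $A=|a'|$ and $B=|b'-1|$. Apply Lemma~\ref{lm:proj} on $[0,1]$ and take $Q_m=R_h$. The function $|R_h|$ increases strictly as we move away from $[0,1]$ along the real axis. Hence, by \eqref{eq:major},
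$$
x_m^-(|P(a)|)=0,\quad x_m^+(|P(b)|)=1,\quad x_m^-(|P(a')|)=-\alpha,\quad x_m^+(|P(b')|)=1+\beta,
$$
where $0<\alpha\le A$ and $0<\beta\le B$. Depending on the numbering, the left-hand side of \eqref{eq:exact} is
$$
\frac{|a-b||a'-b'|}{AB}\le\frac{1+A+B}{AB}\qquad\text{or}\qquad
\frac{|a'-b||a-b'|}{AB}\le\frac{(1+A)(1+B)}{AB}.
$$
Both bounds decrease in $A$ and in $B$. Replacing $A,B$ by $\alpha,\beta$, we obtain exactly the term of \eqref{eq:exact} corresponding to $m$. Equality is attained by $P=Q_m$ for a maximizing $m$, with the points $x_m^-(r_1)$, $x_m^-(r_2)$, $x_m^+(r_3)$, $x_m^+(r_4)$. $\square$

\medskip
Now let $f$ be a rational function of degree $n\ge2$ for which some lemniscate $\{|f|=\rho_0\}$ is a Jordan curve on the sphere. Polynomials and finite Blaschke products have this property. By the Riemann--Hurwitz formula, $n-1$ critical values of $f$ have moduli $M_k<\rho_0$, and the other $n-1$ have moduli $M_k'\in(\rho_0,\infty]$.

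For vectors $m,m'$ with $0\le m_k<\rho_0<m_k'\le\infty$, let $\Pi(m,m')$ be the strip $0<\operatorname{Im}\omega<n\pi$ with the rays
$$
\{t+ik\pi:t\le\log m_k\},\qquad\{t+ik\pi:t\ge\log m_k'\},\qquad k=1,\ldots,n-1,
$$
removed. Some of the rays may be empty. Given positive $r_1,\ldots,r_4$, map this domain conformally onto the upper half-plane. Denote by $y_1,\ldots,y_4$ the images of the boundary points $\log r_1+in\pi$, $\log r_2+in\pi$, $\log r_3$, $\log r_4$.

\begin{theorem}\label{th:rat}
Let $f$ be as above. Let $z_1,\ldots,z_4\in\overline{\C}$ be distinct points for which the numbers $r_k=|f(z_k)|$ satisfy $0<r_1<r_2<\infty$ and $0<r_3<r_4<\infty$. Then
$$
|(z_3,z_1,z_2,z_4)|\le\max_{m,m'}|(y_3,y_1,y_2,y_4)|,
$$
where $m$ and $m'$ run over the arrangements of $(M_k)$ and $(M_k')$. The bound is attained for all such data $M_k$, $M_k'$, $r_k$.
\end{theorem}
\textbf{Proof.} We may assume that $z_1=0$ and $z_3=\infty$. Then the left-hand side is $|z_4/z_2|$, and $f(z)=c\prod_{j=1}^n(z-a_j)/(z-b_j)$ with $a_j,b_j\ne0$. Put
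$$
F(z)=|c|\prod_{j=1}^n\frac{z-|a_j|}{z+|b_j|}.
$$
We have $|F(0)|=r_1$, $F(\infty)=r_3$ and
\begin{equation}\label{eq:circ}
|F(|z|)|\le|f(z)|\le|F(-|z|)|.
\end{equation}
Number the zeros, and also the poles, by decreasing modulus. Let $\tilde m_k$ be the maximum of $|F|$ between its $k$th and $(k+1)$st zeros. Let $\tilde m_k'$ be the minimum of $|F|$ between its $k$th and $(k+1)$st poles.

For $0<\rho\le\rho_0$, the components of $\{|f|<\rho\}$ lie in a Jordan domain where $f$ is holomorphic, so they are simply connected. The count of components in Lemma~\ref{lm:proj}, with the map $z\mapsto|z|$ and \eqref{eq:circ}, therefore gives $\tilde m\le m$ for some arrangement $m$. The same count for $1/f$ and $z\mapsto-|z|$ gives $\tilde m'\ge m'$ for some arrangement $m'$. Thus $\Pi(m,m')\subset\Pi(\tilde m,\tilde m')$.

By Rolle's theorem, the gaps between consecutive zeros and between consecutive poles account for all $2n-2$ critical points of $F$. Take the branch of $\log F$ in the upper half-plane that is real at $\infty$. Its imaginary part equals $k\pi$ on the $k$th gap of either kind and $n\pi$ near the origin on the real axis. So $\log F$ traces the boundary of $\Pi(\tilde m,\tilde m')$ once, and it is the Schwarz--Christoffel map onto this domain. The corresponding four points satisfy
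$$
\tilde y_1=0,\qquad\tilde y_3=\infty,\qquad-\min_j|b_j|<\tilde y_2<0,\qquad\tilde y_4<-\max_j|b_j|.
$$
We have $|F|<r_2$ on $(\tilde y_2,0]$ and $|F|<r_4$ on $(-\infty,\tilde y_4)$. By \eqref{eq:circ}, it follows that $|z_2|\ge|\tilde y_2|$ and $|z_4|\le|\tilde y_4|$. Hence
$$
|z_4/z_2|\le\tilde y_4/\tilde y_2=(\tilde y_3,\tilde y_1,\tilde y_2,\tilde y_4).
$$
This cross ratio is an increasing function of the extremal distance between $[\tilde y_2,0]$ and $[-\infty,\tilde y_4]$ in the half-plane. That distance equals the extremal distance between the segments $[\log r_1,\log r_2]+in\pi$ and $[\log r_3,\log r_4]$ in $\Pi(\tilde m,\tilde m')$. It does not decrease on passing to the subdomain $\Pi(m,m')$, and the inequality is proved.

For sharpness, take a maximizing pair $m,m'$ and a conformal map $\Phi$ of the upper half-plane onto $\Pi(m,m')$. By reflection, $e^\Phi$ extends to a rational function of degree $n$ with critical values $(-1)^km_k$ and $(-1)^km_k'$. Its lemniscate of level $\rho_0$ consists of the preimage of one vertical crosscut and the mirror image of that arc, so it is a Jordan curve. Equality holds at the points $z_k=y_k$. $\square$

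\medskip
\textbf{Remark~1}. For $M_1\le1$, both inequalities in \eqref{eq:two} are limiting cases of \eqref{eq:old}, and the left one is the integrated form of a bound in \cite{Sib,SEMR}. So in that class the restriction to collinear points can also be removed by combining known estimates. That argument does not cover polynomials with $\mu(P)\le1<M_1$.

\textbf{Remark~2}. Remark~2 of \cite{Four} asks for an analogue of \eqref{eq:old} for all $n$-valent functions in the unit disk whose critical values have modulus at most one. No finite bound depending only on $n$ and the numbers $|f(z_k)|$ is possible there. Indeed, for $N>0$ the function $f(z)=N(e^{i\pi nz}+1)$ is $n$-valent in the disk, has no critical points, and vanishes at $\pm1/n$. Fix $r_1>r_2\ge0$ and $r_4>r_3\ge0$. For large $N$ there are points $z_1<z_2\le-1/n$ and $1/n\le z_3<z_4$ with $|f(z_k)|=r_k$ that tend to $-1/n$ and $1/n$, respectively, as $N\to\infty$. Then $-(z_3,z_1,z_2,z_4)\to+\infty$.

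\section{Corollaries}
We now derive estimates for the derivative, the growth and the coefficients of a polynomial $P$ of degree $n$.

\begin{corollary}\label{cr:der}
If $\mu(P)\le1$, then $|P'(z)|\le\lambda T_n'(x_P(z))$ for all $z\in\C$. In particular, $|P'(z)|\le2^{1/n-1}|c_n|^{1/n}n^2$ wherever $|P(z)|\le1$.
\end{corollary}
\textbf{Proof.} Where $P\ne0$, the gradient of $x_P$ has length $|P'|/T_n'(x_P)$, and by \eqref{eq:two} this is at most $\lambda$. The zeros of $P$ are covered by continuity. Finally, $T_n'\le n^2$ on $[\gamma,1]$. $\square$

For $M_1\le1$ these are the inequalities of \cite{Sib} and \cite{EL}, respectively. Under our hypothesis the set $\{|P|\le1\}$ need not be connected.

\begin{corollary}\label{cr:growth}
If $\mu(P)\le1$, $a\ne b$, $|P(a)|\le1$ and $|P(b)|\le1$, then
$$
|P(z)|\le T_n\Big(1+\frac{2\min\{|z-a|,|z-b|\}}{|a-b|}\Big),\qquad z\in\C.
$$
\end{corollary}
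\textbf{Proof.} Here $x_P(a)\le1$ and $x_P(b)\le1$. So \eqref{eq:two} gives $\lambda\le2/|a-b|$ and $x_P(z)\le1+\lambda\min\{|z-a|,|z-b|\}$. $\square$

On the two rays extending the segment $[a,b]$, this bound coincides with that of \cite[Corollary~1]{Four}.

\begin{corollary}\label{cr:sum}
For every polynomial $P$ of degree $n$ and all $a,b\in\C$,
$$
|P(a)|+|P(b)|+2\sum_{k=1}^{n-1}M_k\ge4n|c_n|\Big(\frac{|a-b|}{4}\Big)^n.
$$
Equality holds for $P=T_n$, $a=-1$, $b=1$.
\end{corollary}
\textbf{Proof.} We may assume that $a=-1$ and $b=1$. Apply Lemma~\ref{lm:proj}, and then Lemma~\ref{lm:real} with the nodes $\xi_0,\ldots,\xi_n$. These nodes are the zeros of $(x^2-1)T_n'(x)$. The derivative of this product has modulus $2n^2$ at $\pm1$ and $n^2$ at the other nodes. Hence
$$
|c_n|\le C(R_h)\le C(L)=\frac{2^{n-2}}{n}\Big(|P(a)|+|P(b)|+2\sum_{k=1}^{n-1}M_k\Big).\qquad\square
$$

Bounding each of the moduli on the left by one, we recover \cite[Corollary~2]{Four}.

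\begin{corollary}\label{cr:crit}
If $P(0)=0$ and $c_1\ne0$, then
$$
\sum_{k=1}^{n-1}w_kM_k\ge2\Big(\frac1n\sin\frac{\pi}{2n}\Big)^{\frac n{n-1}}\Big|\frac{c_1^n}{c_n}\Big|^{\frac1{n-1}}.
$$
Equality holds for $P(z)=T_n(z-\gamma)$.
\end{corollary}
\textbf{Proof.} Since $P$ has a simple zero, it is not of the form $c_n(z-a)^n$, and so $\mu(P)>0$. Apply Corollary~\ref{cr:der} to $P/\mu(P)$ at $z=0$ and use $T_n'(\gamma)=n/\sin(\pi/(2n))$. $\square$

In \cite[Corollary~4]{Four} the same bound was obtained for $M_1$.

\begin{corollary}\label{cr:coef}
If $\mu(P)\le1$, then
$$
\Big|c_nc_{n-2}-\frac{n-1}{2n}c_{n-1}^2\Big|\le n2^{-\frac2n}|c_n|^{2-\frac2n}.
$$
Equality holds for $P=T_n$.
\end{corollary}
\textbf{Proof.} Both sides are unchanged when $z$ is translated or $P$ is multiplied by a unimodular constant. Both are multiplied by $|\alpha|^{2n-2}$ when $z$ is replaced by $\alpha z$. So we may assume that $P(z)=2^{n-1}(z^n-\beta z^{n-2}+\cdots)$ with $\beta\ge0$, and we must show that $\beta\le n/4$. Since $T_n(x)=2^{n-1}(x^n-\frac n4x^{n-2}+\cdots)$, we have
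$$
x_P(\pm t)=t+\Big(\frac14-\frac\beta n\Big)\frac1t+O(t^{-2}),\qquad t\to+\infty.
$$
By \eqref{eq:two}, $x_P(t)+x_P(-t)\ge2t$, and the assertion follows. $\square$

This contains \cite[Corollary~5]{Four}, a one-sided estimate for real coefficients under the condition $M_1\le1$.

\end{document}
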